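\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{corollary}{section}
\numberwithin{remark}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[The Obata equation with Robin boundary condition]{Classification for the Obata equation with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete manifolds with boundary on which the Obata equation has a non-constant solution with $\frac{\partial f}{\partial\nu}+af=0$, $a>0$. Chen, Lai and Wang studied this problem for boundaries of constant mean curvature. We assume nothing about the boundary. Apart from a spherical cap, the solutions are glued from hemispheres from which tubes around submanifolds of the equator have been removed. In dimension $n$ there are exactly $n+1$ compact diffeomorphism types if $a\le 1/\sqrt3$, and infinitely many if $a>1/\sqrt3$. We also treat, for compact manifolds, the case $a<0$ and the condition $\frac{\partial f}{\partial\nu}+af=b$.
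\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

By a theorem of Obata \cite{O}, the round sphere is the only complete manifold without boundary that carries a non-constant solution of $\nabla^2f+fg=0$. This settles the equality case in the eigenvalue estimate of Lichnerowicz \cite{L}. On manifolds with boundary, the same equation characterizes the hemisphere under the Dirichlet condition (Reilly \cite{R}) and under the Neumann condition (Escobar \cite{Es}, Xia \cite{X}).

Chen, Lai and Wang \cite{CLW} considered the Robin problem
\begin{equation}\label{eq.robin}
\begin{cases}
\nabla^2 f+fg=0 & \text{in } M,\\
\frac{\partial f}{\partial \nu}+af=0 & \text{on } \partial M,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal and $a\ne0$ is a constant. For compact $M$ and $a>0$ they proved that $g$ has sectional curvature $1$. They went on to describe $M$ when every boundary component has constant mean curvature, in which case the boundary consists of spheres, generalized Clifford tori and their coverings. They left the general case open, expecting it to be governed by isoparametric hypersurfaces. Almaraz and Barbosa \cite{AB} characterized the spherical cap under another condition on the mean curvature. The more recent papers \cite{LY,LL} prove rigidity under curvature assumptions, for $a<0$ and for related equations.

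In this paper we solve \eqref{eq.robin} with no assumption on the boundary. Throughout, $(M,g)$ is smooth, connected, complete as a metric space, of dimension $n\ge2$, and $\partial M\neq\emptyset$. For a non-constant smooth $f$ with $\nabla^2f+fg=0$, the function $|\nabla f|^2+f^2$ is a positive constant, and we always scale $f$ so that
\begin{equation}\label{eq.norm}
|\nabla f|^2+f^2=1 .
\end{equation}
We then call $(M,g,f)$ a \emph{solution} if \eqref{eq.robin} holds. Solutions are identified if they differ by an isometry preserving $f$. We write
\[
|a|=\cot\theta,\qquad \theta\in(0,\pi/2).
\]

We begin with the models. Let $E=\{y_{n+1}=0\}$ be the equator of $\Sp^n\subset\R^{n+1}$. A \emph{closed submanifold} is compact, embedded and without boundary; its components may have different dimensions. Call a non-empty closed submanifold $\Sigma\subsetneq E$ \emph{admissible} if its normal exponential map in $E$ embeds the closed disc bundle of radius $\theta$. For such $\Sigma$ put
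\[
P(\Sigma)=\{y\in\Sp^n: d(y,\Sigma)\ge\theta\},\qquad P_\pm(\Sigma)=P(\Sigma)\cap\{\pm y_{n+1}\ge0\}.
\]
We will see that $f=y_{n+1}$ solves \eqref{eq.robin} on $P(\Sigma)$ with $a=\cot\theta$.

The halves $P_\pm(\Sigma)$ can be reassembled. A \emph{gluing datum} $\D$ consists of a number $k\in\{1,2,\dots,\infty\}$, two families $(\Sigma_i^+)$, $(\Sigma_i^-)$ of $k$ admissible submanifolds each, and a Riemannian isometry
\[
\Phi:\ \bigsqcup_i\,(E\setminus\Sigma_i^+)\longrightarrow\bigsqcup_i\,(E\setminus\Sigma_i^-).
\]
Its graph $\Gamma$ has the $2k$ copies of $E$ as vertices, and one edge for each pair of components matched by $\Phi$. We require $\Gamma$ to be connected. Two data are \emph{equivalent} if they differ by renumbering each family and applying an element of $O(n)$ to each copy of $E$. Gluing along the equators, we set
\[
M(\D)=\Big(\bigsqcup_i P_+(\Sigma_i^+)\Big)\cup_\Phi\Big(\bigsqcup_i P_-(\Sigma_i^-)\Big),
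\]
with the round metric and $f=y_{n+1}$ on every piece.

\begin{theorem}[$a>0$]\label{thm.positive}
Let $a=\cot\theta>0$. The solutions of \eqref{eq.robin} are exactly
\begin{itemize}
\item[(i)] the spherical cap $\{y_{n+1}\ge\sin\theta\}$, with $f=\pm y_{n+1}$;
\item[(ii)] the manifolds $M(\D)$, where $\D$ is any gluing datum.
\end{itemize}
Two data give the same solution if and only if they are equivalent. In case (ii), $f$ has $k$ maximum points and $k$ minimum points, and $M$ is compact if and only if $k<\infty$.
\end{theorem}

\begin{corollary}\label{C1}
Let $a>0$, and let $(M,g,f)$ be a compact solution other than those in (i). Let $\ell$ be the number of components of $\{f=0\}$.
\begin{itemize}
\item[(i)] $\pi_1(M)$ is free of rank $\ell-2k+1$.
\item[(ii)] $M$ is simply connected if and only if the solution is $P(\Sigma)$ with $E\setminus\Sigma$ connected.
\item[(iii)] $M$ is isometric to a domain of $\Sp^n$ if and only if the solution is some $P(\Sigma)$.
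\item[(iv)] Each boundary component has constant mean curvature if and only if all $\Sigma_i^\pm$ are totally geodesic.
\end{itemize}
\end{corollary}

Great spheres of $E$ are admissible for every $\theta$, and so are their $C^2$-small perturbations. Hence for every $a>0$ and $n\ge3$ there is an infinite-dimensional family of solutions whose boundary does not have constant mean curvature. In particular isoparametric hypersurfaces play no special role; see Remark~\ref{rem.clw}, where we also add a family that is missing from the list in \cite{CLW}. Although the geometry is never rigid for $n\geq 3$, the topology is rigid up to a sharp value of $a$.

\begin{theorem}\label{thm.threshold}
Consider compact solutions of \eqref{eq.robin} in dimension $n\geq2$.
\begin{itemize}
\item[(i)] If $0<a\le1/\sqrt3$, then $M$ is diffeomorphic to the ball $\Bb^n$, to $\Sp^j\times\Bb^{n-j}$ with $1\le j\le n-1$, or to the mapping torus of a reflection of $\Bb^{n-1}$. These $n+1$ manifolds occur for every $a>0$.
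\item[(ii)] If $a>1/\sqrt3$, infinitely many diffeomorphism types occur.
\item[(iii)] If $a>1/\sqrt3$ and $n=2$, every compact connected surface with non-empty boundary occurs.
\end{itemize}
\end{theorem}

For $a<0$ it is shown in \cite{CLW} that a compact $M$ is a ball or lies between two graphs in a warped product over $\{f=0\}$. We determine which bases and graphs occur. By a \emph{$\theta$-tube} $(B,\Sigma)$ we mean a compact Riemannian manifold $B$ with a closed submanifold $\Sigma$ of its interior, whose normal exponential map is a diffeomorphism from the closed disc bundle of radius $\theta$ onto $B$. The case $\Sigma=B$ is allowed.

\begin{theorem}[$a<0$]\label{thm.negative}
Let $a=-\cot\theta<0$. The compact solutions of \eqref{eq.robin} are exactly
\begin{itemize}
\item[(i)] the ball $\{y_{n+1}\ge-\sin\theta\}\subset\Sp^n$, with $f=\pm y_{n+1}$;
\item[(ii)] the domains
\[
\big\{(x,t)\in B\times(-\tfrac\pi2,\tfrac\pi2):\ \cos t\,\cos d(x,\Sigma)\ge\cos\theta\big\},
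\]
with $g=dt^2+\cos^2t\,g_B$ and $f=\sin t$, where $(B,\Sigma)$ is any connected $\theta$-tube of dimension $n-1$.
\end{itemize}
Up to diffeomorphism, they are exactly the disc bundles of $V\oplus\R$, where $V$ is a vector bundle over a closed connected manifold.
\end{theorem}

Finally we consider
\begin{equation}\label{eq.inhom}
\begin{cases}
\nabla^2 f+fg=0 & \text{in } M,\\
\frac{\partial f}{\partial \nu}+af=b & \text{on } \partial M,
\end{cases}
\end{equation}
with constants $a\in\R$ and $b\neq0$. The case $a=0$ is \cite[Theorem 3]{CLW}.

\begin{theorem}\label{thm.inhom}
Let $M$ be compact, and let $f$ be non-constant and satisfy \eqref{eq.norm}.
\begin{itemize}
\item[(i)] Let $|b|<|a|$ and $c=b/a$. Then $(g,f)$ solves \eqref{eq.inhom} if and only if
\[
\tilde g=\frac{1-c^2}{(1-cf)^2}\,g,\qquad \tilde f=\frac{f-c}{1-cf}
\]
is a solution of \eqref{eq.robin} with coefficient $a\sqrt{1-c^2}$. So Theorems~\ref{thm.positive} and~\ref{thm.negative} give all solutions.
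\item[(ii)] If $|b|\ge|a|$ and \eqref{eq.inhom} holds, then $M$ is isometric to a geodesic ball of $\Sp^n$.
\end{itemize}
\end{theorem}

As in \cite{CLW}, the proof of Theorem~\ref{thm.positive} starts by embedding each nodal domain of $f$ in a hemisphere, using the gradient flow. We then write the boundary as a graph over the equator instead of studying its principal curvatures. The Robin condition becomes an eikonal equation, whose smooth solutions are functions of the distance to a submanifold. This last fact is a variant of Wang's theorem on transnormal functions \cite{Wa}. An eikonal equation for the boundary graph is also used for $a<0$ in \cite{LL}; see also \cite{XX,LY}.

For Theorem~\ref{thm.threshold} we show that, when $\theta\ge\pi/3$, an admissible submanifold is a graph over each of its tangent great spheres. Its normal curvatures in $\R^n$ are then less than $2/\sqrt3$, the constant in Petrunin's sphere theorem \cite{P}; see also the differentiable sphere theorem of Chodosh and Li \cite{CL}. Those results concern the abstract manifold, whereas we need the isotopy class of the embedding. We do not enumerate the diffeomorphism types for a given $a>1/\sqrt3$ and $n\ge3$. Already the question of which finite sets are admissible is the packing problem for spherical caps.

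The paper is organized as follows. Section~\ref{sec.gen} contains notation and the lemmas used for both signs of $a$. Theorem~\ref{thm.positive} and Corollary~\ref{C1} are proved in Section~\ref{sec.pos}. Theorems~\ref{thm.threshold}, \ref{thm.negative} and~\ref{thm.inhom} are proved in Sections~\ref{sec.top}, \ref{sec.neg} and~\ref{sec.inh}.

\section{Preliminary}\label{sec.gen}

We use the following notation.
\begin{itemize}
\item[(i)] \textbf{The manifold.} $\mathring M$ is the interior of $M$, and $M_0=\{f=0\}$. We regard $M$ as a closed domain in a Riemannian manifold $M'$ without boundary. Geodesics are those of $M'$.
\item[(ii)] \textbf{The boundary.} $\bar g$ and $\bar\nabla$ are the metric and connection of $\partial M$. We put $h(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $f_\nu=\partial f/\partial\nu$.
\item[(iii)] \textbf{The sphere.} $e$ is the north pole, and $O(n)$ acts on $\Sp^n$ fixing $e$. We write $(x,t)$ for the point $\cos t\,x+\sin t\,e$, $x\in E$. The round metric is then $dt^2+\cos^2t\,g_E$.
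\end{itemize}

We recall some standard facts (cf.\ \cite[\S2]{CLW}). By \eqref{eq.norm} the critical points of $f$ are the points where $f=\pm1$. They are non-degenerate, hence isolated. Along a unit-speed geodesic $\gamma$ in $M$ we have $\nabla_{\gamma'}\nabla f=-f\gamma'$ and $f''+f=0$. So if $\nabla f$ is a multiple of $\gamma'$ at one point, it is so at every point. Away from critical points write $f=\sin t$ with $|t|<\pi/2$. Then $T=\nabla t$ is a unit field and
\[
\nabla_XT=-\tan t\,\big(X-\langle X,T\rangle T\big).
\]
Thus the integral curves of $T$, which we call \emph{flow lines}, are geodesics. In coordinates given by the flow,
\begin{equation}\label{eq.warp}
g=dt^2+\cos^2t\,g_0,\qquad\text{with $g_0$ independent of $t$.}
\end{equation}

Suppose $f_\nu=b-af$ on $\partial M$. The mixed and tangential parts of the Obata equation, together with \eqref{eq.norm}, give
\begin{equation}\label{eq.bdry}
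h(\bar\nabla f,\cdot)=-a\langle\bar\nabla f,\cdot\rangle,\quad
\bar\nabla^2f=-f\bar g-f_\nu h,\quad
|\bar\nabla f|^2=1-f^2-f_\nu^2 .
\end{equation}
For solutions of \eqref{eq.robin} it follows that
\begin{equation}\label{eq.bound}
|f|\le\sin\theta\quad\text{on }\partial M .
\end{equation}
It also follows that $M_0$ is a smooth hypersurface with boundary $\partial M_0=M_0\cap\partial M$, along which $\nabla f$ is a unit vector tangent to $\partial M$.

\begin{lemma}\label{l.tangent}
Let $(M,g,f)$ be a solution, $x\in\partial M_0$, and $\gamma(s)=\exp_x(s\nabla f)$. For small $s\ne0$, the point $\gamma(s)$ lies in $\mathring M$ if $a>0$, and outside $M$ if $a<0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the signed distance to $\partial M$, positive outside $M$. At $s=0$ the function $\delta\circ\gamma$ and its first derivative vanish. Its second derivative is $h(\nabla f,\nabla f)=-a$, by \eqref{eq.bdry}.
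\end{proof}

The next lemma translates the Robin condition into an eikonal equation.

\begin{lemma}\label{l.graph}
Let $B$ be a Riemannian manifold, and give $B\times(-\frac\pi2,\frac\pi2)$ the metric $g=dt^2+\cos^2t\,g_B$. Then $f=\sin t$ satisfies $\nabla^2f+fg=0$, and the following hold.
\begin{itemize}
\item[(i)] Let $w\in C^\infty(B)$ satisfy $|\nabla w|^2=1-w^2$, and put $u=w\cos t$. Then $|\nabla u|^2=1-u^2$. Moreover $f$ satisfies the Robin condition on the boundary of $\{u\le\cos\theta\}$ with $a=\cot\theta$, and on that of $\{u\ge\cos\theta\}$ with $a=-\cot\theta$.
\item[(ii)] Let $\phi:B\to(0,\pi/2)$ be smooth. If the normal derivative of $f$ along the graph $t=\phi(x)$ is $\pm f\cot\theta$, then $w=\cos\theta/\cos\phi$ satisfies $|\nabla w|^2=1-w^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is a direct computation. For any smooth $w$ on $B$ and $u=w\cos t$,
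\[
|\nabla u|^2+u^2=|\nabla w|^2+w^2,\qquad\langle\nabla u,\nabla f\rangle=-uf .
\]
On $\{u=\cos\theta\}$ the derivative of $f$ in the direction $\nabla u/|\nabla u|$ is therefore $-f\cos\theta/|\nabla u|$. Also, $|\nabla u|=\sin\theta$ there if and only if $|\nabla w|^2+w^2=1$. This proves (i). It also proves (ii), since the graph is contained in $\{u=\cos\theta\}$, and $f\neq0$ and $\partial_tu\ne0$ on it.
\end{proof}

\begin{lemma}\label{l.eikonal}
Let $B$ be a compact Riemannian manifold, possibly with boundary. Suppose $w\in C(B)\cap C^\infty(\mathring B)$ satisfies
\[
|\nabla w|^2=1-w^2\ \text{ and }\ w>\cos\theta\ \text{ in }\mathring B,\qquad w=\cos\theta\ \text{ on }\partial B .
\]
Put $\Sigma=\{w=1\}$. Then $(B,\Sigma)$ is a $\theta$-tube and $w=\cos d(\cdot,\Sigma)$. If $B$ is connected, then either $\partial B=\emptyset$ and $w\equiv1$, or $d(\cdot,\Sigma)=\theta-d(\cdot,\partial B)$.
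\end{lemma}

\begin{proof}
Put $r=\arccos w\in[0,\theta]$. Since $\arccos^2$ extends smoothly across $1$, the function $\eta=r^2/2$ is smooth in $\mathring B$. On $\mathring B\setminus\Sigma$ we have $|\nabla r|=1$, so $r$ is $1$-Lipschitz on $B$. The integral curve of $-\nabla r$ from $x\in\mathring B\setminus\Sigma$ is a unit-speed geodesic. It stays in the compact set $\{r\le r(x)\}\subset\mathring B$ and reaches $\Sigma$ at time $r(x)$. Hence $r=d(\cdot,\Sigma)$, and
\[
x\longmapsto\exp_x(-\nabla\eta)
\]
is a smooth retraction of $\mathring B$ onto $\Sigma$. The image of a smooth retraction of a connected manifold is a smooth submanifold \cite[Theorem 5.13]{BJ}. So $\Sigma$ is a closed submanifold.

Let $F(x)=-\frac{d}{ds}\big|_{s=1}\exp_x(-s\nabla\eta)$. This vector is normal to $\Sigma$, because the geodesic minimizes the distance to $\Sigma$. Thus $F$ is a smooth map from $\mathring B$ to the open normal disc bundle $\{|v|<\theta\}$, with $|F|=r$ and $\exp^\perp\circ F=\mathrm{id}$. It is therefore an injective local diffeomorphism. It is proper, and its image contains the zero section, so it is onto.

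Consequently every unit-speed normal geodesic from $\Sigma$ reaches $\partial B$ at time $\theta$. It is a shortest path from $\Sigma$ to $\partial B$, so it meets $\partial B$ orthogonally. The smooth map $\exp^\perp:\{|v|=\theta\}\to\partial B$ is onto, since $\mathring B$ is dense. It has a smooth left inverse, obtained by following the inward normal geodesic for time $\theta$. So $\exp^\perp$ is a diffeomorphism from $\{|v|\le\theta\}$ onto $B$.

Let $B$ be connected. Then so is $\Sigma$. If $\Sigma$ has codimension zero, then $\Sigma=B$. Otherwise every point lies on a normal geodesic, which gives $d(\cdot,\partial B)\le\theta-r$. The reverse inequality holds because $r$ is $1$-Lipschitz.
\end{proof}

\section{$a>0$ and the proof of Theorem \ref{thm.positive}}\label{sec.pos}

In this section $a=\cot\theta>0$.

Let $\Sigma$ be admissible. By compactness, $\Sigma$ is also admissible for some radius $\rho\in(\theta,\pi/2)$. Shortest paths to $\Sigma$ are normal to it. So for $x\in\Sigma$ and each unit vector $\xi\in T_xE$ normal to $\Sigma$,
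\begin{equation}\label{eq.ball}
d(\cos\rho\,x+\sin\rho\,\xi,\ \Sigma)=\rho .
\end{equation}
Thus the function $\langle\,\cdot\,,\cos\rho\,x+\sin\rho\,\xi\rangle$ on $\Sigma$ has a maximum at $x$. By the second derivative test, the second fundamental form of $\Sigma$ in $E$ satisfies
\begin{equation}\label{eq.II}
|\II(X,X)|\le\cot\rho\,|X|^2 .
\end{equation}

Put $\Omega(\Sigma)=P(\Sigma)\cap E$, a non-empty compact smooth domain of $E$. The components of $E\setminus\Sigma$ are obtained from those of $\Omega(\Sigma)$ by attaching the \emph{collars} $\{\exp_z(s\nu): 0<s<\theta\}$, where $z$ runs over the boundary and $\nu$ is the outward normal in $E$. We also recall that an isometry between connected domains of $E$ is the restriction of a unique element of $O(n)$.

\begin{proposition}\label{p.models}
For every admissible $\Sigma$, the domain $P(\Sigma)$ with $f=y_{n+1}$ is a solution, and it is the closure of the complement of a tubular neighbourhood of $\Sigma$ in $\Sp^n$. For every gluing datum, $M(\D)$ is a solution.
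\end{proposition}

\begin{proof}
The function $w=\cos d(\cdot,\Sigma)$ on $E$ is smooth where $d(\cdot,\Sigma)<\rho$, and there it satisfies $|\nabla w|^2=1-w^2$. For $y=(x,t)$ we have
\begin{equation}\label{eq.dist}
\cos d(y,\Sigma)=\max_{z\in\Sigma}\langle y,z\rangle=w(x)\cos t=:u(y).
\end{equation}
So $P(\Sigma)=\{u\le\cos\theta\}$, and Lemma~\ref{l.graph}(i) gives the Robin condition. Lemma~\ref{l.eikonal}, applied to $u$, shows that $\{u\ge\cos\theta\}$ is a closed tubular neighbourhood of $\Sigma$. By \eqref{eq.dist}, $P_\pm(\Sigma)$ is star-shaped about $\pm e$. In particular $P(\Sigma)$ is connected.

Now let $\D$ be a datum and $C$ a component of $E\setminus\Sigma_i^+$. On $C$ the map $\Phi$ is given by some $A\in O(n)$, and $AC$ is a component of some $E\setminus\Sigma_j^-$. On $C$ we have $d(\cdot,\Sigma_i^+)=d(\cdot,E\setminus C)$, and similarly on $AC$. Hence $d(Ax,\Sigma_j^-)=d(x,\Sigma_i^+)$ for $x\in C$. By \eqref{eq.dist}, $A$ maps the part of $P(\Sigma_i^+)$ in $C\times(-\frac\pi2,\frac\pi2)$ onto the part of $P(\Sigma_j^-)$ in $AC\times(-\frac\pi2,\frac\pi2)$.

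So the gluing is well defined, and near each glued component the space $M(\D)$, with its metric and function, is a copy of an open subset of $P(\Sigma_i^+)$. Thus $M(\D)$ is a smooth manifold with boundary on which \eqref{eq.robin} holds. It is connected because $\Gamma$ is.

Distinct components of $\Omega(\Sigma)$ are at distance at least $2\theta$. A closed ball of radius $\theta/2$ in $M(\D)$ therefore meets at most one component of $\{f=0\}$, and so at most two pieces. Such balls are compact, and $M(\D)$ is complete.
\end{proof}

The converse rests on the following description of the nodal domains.

\begin{proposition}\label{p.nodal}
Let $(M,g,f)$ be a solution and $X$ a component of $\{f\ge0\}$. Then there is an isometry $D$ from $X$ onto either the cap $\{y_{n+1}\ge\sin\theta\}$ or $P_+(\Sigma)$, with $\Sigma$ admissible, such that $f=y_{n+1}\circ D$. The pair $(D,\Sigma)$ is unique up to the action of $O(n)$.
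\end{proposition}

\begin{proof}
\emph{Step 1: $X$ is star-shaped.} Let $0\le f(y)<1$, and let $\gamma$ be the geodesic from $y$ in the direction of $\nabla f$. It lies in $\mathring M$ for small positive times. For $y\in\partial M$ this follows from $f_\nu=-af<0$ if $f(y)>0$, and from Lemma~\ref{l.tangent} if $f(y)=0$. It cannot meet $\partial M$ later while $f<1$, since at the first such point we would have $f>0$ and $f_\nu\ge0$. By completeness it reaches a maximum point at time $\arccos f(y)$. This point is interior, by \eqref{eq.bound}.

Conversely, a unit-speed geodesic from a maximum point $p$ satisfies $f=\cos s$ and is a reversed flow line, as long as it stays in $M$ and $s<\pi$. Let
\[
V_p=\{v\in T_pM:\ |v|\le\pi/2,\ \exp_p(sv)\in M\text{ for all }s\in[0,1]\}.
\]
Then $V_p$ is compact, $\exp_p$ is injective on it, and the sets $X_p=\exp_p(V_p)$ partition $\{f\ge0\}$. They are compact and connected. They form a locally finite family, since a bounded set contains only finitely many critical points. So they are the components of $\{f\ge0\}$, and $X=X_p$ for a unique $p$.

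\emph{Step 2: $X$ embeds in the hemisphere.} For $v\in V_p$ the points $\exp_p(sv)$, $0\le s<1$, lie in $\mathring M$ by Step 1. By \eqref{eq.warp} we have $\exp_p^*g=ds^2+\sin^2s\,\sigma$ at these points, in polar coordinates, with $\sigma$ independent of $s$. Letting $s\to0$ shows that $\sigma$ is the round metric. By continuity the formula holds on all of $V_p$. Hence $\exp_p$ is a diffeomorphism from a neighbourhood of $V_p$ onto a neighbourhood of $X$ in $M'$. Choose a linear isometry $\iota:T_pM\to T_e\Sp^n$, and set $D=\exp_e\circ\,\iota\circ\exp_p^{-1}$. This is an isometric embedding of $X$ with $f=y_{n+1}\circ D$. Any such embedding has this form, so $D$ is unique up to $O(n)$.

\emph{Step 3: the image of $X$.} Since $K=D(X)$ is compact and star-shaped about $e$,
\[
K=\{(x,t):\ x\in E,\ \phi(x)\le t\le\pi/2\}
\]
for some function $\phi\ge0$ on $E$. By Step 1 the points with $t>\phi(x)$ are interior to $K$. As $K$ is closed, $\phi$ is continuous. Where $\phi>0$, its graph is the image of $\partial M\cap X\cap\{f>0\}$. This hypersurface is transverse to the meridians because $f_\nu\ne0$, so $\phi$ is smooth there.

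The set $\{\phi=0\}=D(X\cap M_0)$ is a compact smooth domain of $E$, possibly empty. It is not all of $E$. Otherwise $X$ would be a hemisphere, and $X\cap M_0$ would be a closed manifold. Applying Steps 1 and 2 to $-f$, the adjacent component of $\{f\le0\}$ would be a hemisphere too. Then $M$ would be a sphere, whereas $\partial M\neq\emptyset$.

So $B=\overline{\{\phi>0\}}$ is a non-empty compact smooth domain of $E$ with interior $\{\phi>0\}$. By Lemma~\ref{l.graph}(ii), the function $w=\cos\theta/\cos\phi$ on $B$ satisfies the hypotheses of Lemma~\ref{l.eikonal}. If $B=E$, then $\phi\equiv\theta$ and $K$ is the cap. Otherwise $\Sigma=\{\phi=\theta\}$ is admissible, $B$ is its closed $\theta$-neighbourhood in $E$, and $w=\cos d(\cdot,\Sigma)$ on $B$. For $x\in B$ and $t\geq0$, the inequality $t\ge\phi(x)$ says that $w(x)\cos t\le\cos\theta$. For $x\notin B$ we have $\phi(x)=0$ and $d(x,\Sigma)>\theta$. By \eqref{eq.dist}, $K=P_+(\Sigma)$. Finally, $\Sigma=\{\phi=\theta\}$ is determined by $K$.
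\end{proof}

\textbf{Proof of Theorem \ref{thm.positive}.}
The cap is a solution by direct computation, and $M(\D)$ is one by Proposition~\ref{p.models}.

Let $(M,g,f)$ be any solution, and apply Proposition~\ref{p.nodal} to $f$ and to $-f$. If some nodal domain is a cap, it does not meet $M_0$. It is then open and closed, and equals $M$. Otherwise we obtain isometries
\[
\{f\ge0\}\to\bigsqcup_{i\in I}P_+(\Sigma_i^+),\qquad \{f\le0\}\to\bigsqcup_{j\in J}P_-(\Sigma_j^-),
\]
with $I$ and $J$ countable, both carrying $f$ to $y_{n+1}$. Comparing them on $M_0$ gives an isometry $\bigsqcup_I\Omega(\Sigma_i^+)\to\bigsqcup_J\Omega(\Sigma_j^-)$. On each component it is given by an element of $O(n)$, which carries collars to collars. So it extends uniquely to an isometry
\[
\Phi:\bigsqcup_I(E\setminus\Sigma_i^+)\to\bigsqcup_J(E\setminus\Sigma_j^-).
\]
Comparing volumes gives $|I|=|J|=:k$. The graph is connected because $M$ is, so we have a gluing datum $\D$.

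We also have a homeomorphism $\Psi:M\to M(\D)$ that preserves $f$ and is a smooth isometry on each of the sets $\{\pm f\ge0\}$. The two one-sided differentials along $M_0$ agree on $TM_0$, and both send $\nabla f$ to $\nabla f$. So $\Psi$ is $C^1$. On each side it satisfies, in local coordinates,
\[
\partial_i\partial_j\Psi^l=\Gamma_{ij}^m\,\partial_m\Psi^l-\tilde\Gamma^l_{pq}(\Psi)\,\partial_i\Psi^p\,\partial_j\Psi^q ,
\]
where $\Gamma_{ij}^m$ and $\tilde\Gamma^l_{pq}$ are the Christoffel symbols of the two metrics. The right side is continuous, so $\Psi$ is $C^2$, and by induction it is smooth.

The uniqueness in Proposition~\ref{p.nodal} shows that the solution determines $\D$ up to equivalence. Equivalent data clearly give the same solution. Each piece is compact and contains exactly one critical point, which gives the last assertion. \hfill$\Box$

\textbf{Proof of Corollary \ref{C1}.}
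(i) The pieces are contractible, and they are glued along the components of $M_0$, which correspond to the edges of $\Gamma$. By van Kampen's theorem $\pi_1(M)\cong\pi_1(\Gamma)$. The graph has $2k$ vertices and $\ell$ edges.

(ii) Suppose some $E\setminus\Sigma_i^\pm$ is connected. It has full measure, so it is matched with the only component at the neighbouring vertex. Then $k=1$, $\Gamma$ is a single edge, and the solution is $P(\Sigma_i^\pm)$. Otherwise every vertex has degree at least two, and the finite graph $\Gamma$ contains a cycle.

(iii) On a connected domain of $\Sp^n$, a solution of the Obata equation is the restriction of a linear function. After a rotation it is $y_{n+1}$. Then $k=1$, and the inclusion can be used as $D$ on both nodal domains. So $\Phi$ is the identity and $\Sigma_1^+=\Sigma_1^-$.

(iv) Let $z$ lie in an $m$-dimensional component of $\Sigma=\Sigma_i^\pm$. Let $\eta$ be a unit normal to $\Sigma$ in $\Sp^n$ at $z$, with principal curvatures $\kappa_1,\dots,\kappa_m$. By \eqref{eq.II}, $|\kappa_j|<a$. At the boundary point $\cos\theta\,z+\sin\theta\,\eta$ we have $\nu=\sin\theta\,z-\cos\theta\,\eta$. Differentiating both expressions gives the mean curvature
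\[
H(\eta)=-(n-1-m)\,a+\sum_{j=1}^m\frac{1+a\kappa_j}{a-\kappa_j}.
\]
If all $\Sigma_i^\pm$ are totally geodesic, $H$ is therefore locally constant. Conversely, let $\xi$ be a unit normal tangent to $E$, with principal curvatures $\kappa_j$. The principal curvatures for $\pm e$ vanish, so
\[
H(\xi)+H(-\xi)-2H(\pm e)=\sum_{j=1}^m\frac{2(1+a^2)\kappa_j^2}{a(a^2-\kappa_j^2)} .
\]
The three points involved lie on a half circle in $\partial M$. If $H$ is locally constant, all $\kappa_j$ must vanish. \hfill$\Box$

\begin{remark}\label{rem.clw}
We compare with the arXiv version of \cite{CLW}.

(1) Remark 3.1 there asserts that $\partial M_0$ is always isoparametric, and deduces that the mean curvature assumption can be dropped if $a\le\sqrt3$. The domains $P(\Sigma)$, with $\Sigma$ a generic small perturbation of a great sphere of positive dimension, disprove both statements. The parameter $\mu$ in that argument is constant along each gradient line of $f|_{\partial M}$, but it may vary from line to line.

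(2) For the great sphere $G=\{y_n=y_{n+1}=0\}$ we have
\[
P(G)=\big\{\big(v,\sqrt{1-|v|^2}\cos s,\sqrt{1-|v|^2}\sin s\big):\ v\in\R^{n-1},\ |v|\le\cos\theta\big\}.
\]
On the cover $\{|v|\le\cos\theta\}\times\R_s$, both the metric and $f=\sqrt{1-|v|^2}\sin s$ are invariant under
\[
(v,s)\mapsto(Av,\,s+2\pi k),\qquad A\in O(n-1),\quad k\ge1 .
\]
The quotient $Q_{k,A}$ is a solution whose boundary has constant mean curvature. Only the case $A=I$ appears in \cite[Theorem 1(ii)(b)]{CLW}. If $\det A=-1$, for instance, $Q_{k,A}$ is non-orientable and so does not cover $P(G)$.
\end{remark}

\section{The value $a=1/\sqrt3$ and the proof of Theorem \ref{thm.threshold}}\label{sec.top}

The condition $0<a\le1/\sqrt3$ means $\theta\ge\pi/3$. We view $E$ as the unit sphere of $\R^n$. For $x\in\Sigma$ put $V_x=\R x\oplus T_x\Sigma$, so that $G_x=V_x\cap E$ is the great sphere tangent to $\Sigma$ at $x$. Let $\Pi_x$ be the orthogonal projection onto $V_x$.

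\begin{proposition}\label{p.graph}
Let $\theta\ge\pi/3$ and let $\Sigma$ be admissible. Then
\begin{equation}\label{eq.trans}
V_y\cap V_x^\perp=\{0\}\qquad\text{for all }x,y\in\Sigma .
\end{equation}
Moreover, either $\Sigma$ consists of at most two points, or $\Sigma$ is connected and $y\mapsto\Pi_xy/|\Pi_xy|$ is a diffeomorphism $\Sigma\to G_x$ for every $x\in\Sigma$.
\end{proposition}

\begin{proof}
Fix $\rho\in(\theta,\pi/2)$ as in \eqref{eq.ball}. Suppose $p\in V_y\cap V_x^\perp$ is a unit vector. We may assume $\langle p,y\rangle\ge0$. The vector $p$ is normal to $\Sigma$ at $x$. As a point of $E$, it has distance $\pi/2-\rho$ from $\cos\rho\,x+\sin\rho\,p$. So \eqref{eq.ball} gives
\begin{equation}\label{eq.far}
d(p,\Sigma)\ge2\rho-\pi/2 .
\end{equation}

Consider the function $u=\langle p,\cdot\rangle$ on $\Sigma$. At $z\in\Sigma$ write $p=uz+\nabla u+p^\perp$ with $p^\perp\in V_z^\perp$, and let $\psi=|p^\perp|$. Then
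\[
\psi^2=1-u^2-|\nabla u|^2,\qquad\nabla^2u(X,X)=-u|X|^2+\langle\II(X,X),p^\perp\rangle .
\]
Along the integral curve of $\nabla u$ starting at $y$ we have $u'=|\nabla u|^2$. By \eqref{eq.II},
\[
(\psi^2)'=-2\langle\II(\nabla u,\nabla u),p^\perp\rangle\le2\cot\rho\;\psi\,u' .
\]
Hence $(\sqrt{\psi^2+\varepsilon})'\le\cot\rho\;u'$ for every $\varepsilon>0$. Since $\psi(y)=0$ and $u(y)\ge0$, we get $\psi\le u\cot\rho$ along the curve.

The curve accumulates at a critical point $z$ of $u$. There $u\geq0$ and $1=u^2+\psi^2\le u^2/\sin^2\rho$. So $d(p,z)\le\pi/2-\rho$. With \eqref{eq.far} this gives $\rho\le\pi/3$, a contradiction. This proves \eqref{eq.trans}.

By \eqref{eq.trans}, $\Pi_x$ is injective on each $V_y$. So all components of $\Sigma$ have the same dimension $m$, and $y\mapsto\Pi_xy/|\Pi_xy|$ is a local diffeomorphism $\Sigma\to G_x$. If $m=0$, the points of $\Sigma$ are more than $2\pi/3$ apart, so there are at most two. If $m\ge1$, the map is a covering of the connected manifold $G_x$. A preimage of $x$ other than $x$ would be $\cos s\,x+\sin s\,\xi$, with $0<s<\pi/2$ and $\xi$ a unit normal at $x$. Its distance from $\cos\rho\,x+\sin\rho\,\xi$ would be $|s-\rho|<\rho$, contradicting \eqref{eq.ball}. So the covering has one sheet.
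\end{proof}

We use this as follows. Let $\Pi$ be an orthogonal projection of $\R^n$, and suppose that $y\mapsto\Pi y/|\Pi y|$ is a diffeomorphism from $\Sigma$ onto a great sphere $G$. Then
\begin{equation}\label{eq.isotopy}
y\longmapsto\frac{\Pi y+s(y-\Pi y)}{|\Pi y+s(y-\Pi y)|},\qquad0\le s\le1,
\end{equation}
is an isotopy of embeddings between $G$ and $\Sigma$. By isotopy extension and the uniqueness of tubular neighbourhoods, $P(\Sigma)$ is diffeomorphic to $P(G)$. If a compact subgroup of $O(n)$ preserves $\Sigma$ and commutes with $\Pi$, the isotopy is equivariant. The diffeomorphism can then be taken equivariant, by the equivariant forms of the same two theorems \cite[Chapter VI, \S\S2--3]{Br}.

\textbf{Proof of Theorem \ref{thm.threshold}(i).}
The cap is a ball. For a great $m$-sphere $G\subset E$ with $0\le m\le n-2$, the domain $P(G)$ is diffeomorphic to $\Sp^{n-m-1}\times\Bb^{m+1}$. The mapping torus is $Q_{1,A}$ with $A$ a reflection. So all $n+1$ manifolds occur. They are distinguished by homotopy type and orientability.

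Let $\theta\ge\pi/3$ and let $M=M(\D)$ be compact. Suppose first that some $E\setminus\Sigma_i^\pm$ is connected. Then $M=P(\Sigma)$, as in the proof of Corollary~\ref{C1}(ii). If $\Sigma$ is a point, $M$ is a ball. Otherwise $\Sigma$ is isotopic to a great sphere, and $M$ is one of the products.

Suppose now that every $E\setminus\Sigma_i^\pm$ is disconnected. By Proposition~\ref{p.graph}, each has exactly two components, so $\Gamma$ is a cycle of length $2k$. If $n=2$, then $\chi(M)=\chi(\Gamma)=0$, and $M$ is an annulus or a M\"obius band.

Let $n\ge3$. Each $\Sigma_i^\pm$ is a connected hypersurface of $E$, and it is the boundary of both complementary components. Going along the cycle, we pass to an equivalent datum in which $\Phi$ is the identity on all edges but one. Then all $\Sigma_i^\pm$ equal one hypersurface $\Sigma$. The last edge is glued by some $A\in O(n)$ that preserves each component of $E\setminus\Sigma$. The infinite cyclic cover of $P(\Sigma)$ is a two-sided chain of copies of $P_\pm(\Sigma)$. Thus $M$ is the quotient of this cover by a lift of $A^{\pm1}$.

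Let $\xi$ be a unit normal field of $\Sigma$ in $E$, so that $V_y=\xi(y)^\perp$ and $\xi(Ay)=A\xi(y)$. By \eqref{eq.trans} and connectedness, $\langle\xi(x),\xi(y)\rangle>0$ for all $x,y\in\Sigma$. The vector $p=\int_\Sigma\xi$ therefore satisfies $Ap=p$ and $\langle p,\xi(y)\rangle>0$ for all $y$. Fix $x\in\Sigma$ and put $p_s=(1-s)\xi(x)+sp$ for $s\in[0,1]$. Since $p_s\notin V_y$ for all $y$, the normalized projections $\Sigma\to E\cap p_s^\perp$ form a continuous family of coverings. They have one sheet at $s=0$, hence also at $s=1$.

Apply \eqref{eq.isotopy} to the projection onto $p^\perp$ and to the closure of the group generated by $A$. We obtain a diffeomorphism from $P(\Sigma)$ to $P(E\cap p^\perp)=\Bb^{n-1}\times\Sp^1$ that commutes with $A$. On the latter, $A$ acts by $(v,s)\mapsto(A_0v,s)$ with $A_0\in O(n-1)$, because it fixes $p$ and $e$. Thus $M$ is the quotient of $\Bb^{n-1}\times\R$ by a map $(v,s)\mapsto(A_0^{\pm1}v,s+2\pi l)$, where $l\ne0$ since $M$ is compact. According to the sign of $\det A_0$, this is $\Sp^1\times\Bb^{n-1}$ or the mapping torus of a reflection. \hfill$\Box$

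\textbf{Proof of Theorem \ref{thm.threshold}(ii) and (iii).}
Let $\theta<\pi/3$ and
\[
\Sigma=\{x\in E:\ x_n=1/2\}\cup\{(0,\dots,0,-1)\}.
\]
The first set is a sphere of radius $\pi/3$, and the point has distance $2\pi/3$ from it. So $\Sigma$ is admissible. For $n\ge3$, Corollary~\ref{C1}(i) gives $\pi_1(P(\Sigma))=\mathbb Z$. The $k$-fold cyclic cover of $P(\Sigma)$ is a solution, and the simply connected boundary sphere around the point lifts to $k$ boundary components. This proves (ii) for $n\ge3$. For $n=2$ it follows from (iii).

Let $n=2$. Then $\Sigma$ consists of three equally spaced points, and $P_\pm(\Sigma)$ is a hexagon with three congruent sides on $E$. Take $k$ upper and $k$ lower hexagons, and pair upper with lower equatorial sides in any way, with either orientation for each pair. If the resulting surface is connected, it is a solution by Theorem~\ref{thm.positive}. Call such surfaces \emph{good}.

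For $k=1$ the identity gluing gives the sphere with three holes. Reversing one, two or three of the gluing maps gives, respectively, the projective plane with two holes, the Klein bottle with one hole, and the torus with one hole. A connected double cover of the last surface is a torus with two holes, which is thus also good.

Let $F$ and $F'$ be good, where $F'$ is a closed surface $S$ with $l\ge2$ holes. Some equatorial arc of $F'$ joins two different boundary circles, since otherwise $\partial F'$ would be connected. Cutting along it gives the connected sum of a rectangle with $S$, with $l-2$ holes; the two copies of the arc are opposite sides of the rectangle. Cut $F$ along an equatorial arc and insert this strip without a twist, joining upper sides to lower sides. The result is good, and it is $F\# S$ with $l-2$ further holes.

The surfaces found above therefore allow us to add a hole, a cross-cap or a handle to any good surface. Starting from the four surfaces with $k=1$, these operations produce every compact connected surface with non-empty boundary and $\chi<0$. The disc, the annulus and the M\"obius band occur by (i). \hfill$\Box$

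\section{$a<0$ and the proof of Theorem \ref{thm.negative}}\label{sec.neg}

In this section $a=-\cot\theta$. The description of $M$ by two graphs is due to \cite[\S4]{CLW}. We include a short proof of it.

\textbf{Proof of Theorem \ref{thm.negative}.}
The ball is a solution by direct computation. Given a $\theta$-tube $(B,\Sigma)$, extend $B$ slightly past its boundary, and apply Lemma~\ref{l.graph}(i) to $w=\cos d(\cdot,\Sigma)$. This shows that the domain in (ii) is a solution. By Lemma~\ref{l.eikonal}, applied to $u=w\cos t$, it is the disc bundle of $N\Sigma\oplus\R$. Every vector bundle $V$ over a closed connected manifold arises as $N\Sigma$: choose a bundle metric and a metric connection, and give the $\theta$-disc bundle the Sasaki metric. The ball corresponds to a bundle over a point.

Conversely, let $(M,g,f)$ be a compact solution. For $x\in M_0$ put $\gamma_x(t)=\exp_x(t\nabla f)$. Let $[-\phi_-(x),\phi_+(x)]$ be the largest interval around $0$ in $[-\frac\pi2,\frac\pi2]$ that $\gamma_x$ maps into $M$. On this interval $f(\gamma_x(t))=\sin t$.

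If $\gamma_x$ meets $\partial M$ at a time $t\ne0$ of this interval, then $|t|\le\theta$ by \eqref{eq.bound}. It leaves $M$ transversally there, because $f_\nu=f\cot\theta$. So near an interior point of $M_0$, the function $\phi_+$ is either identically $\pi/2$ or smooth with values in $(0,\theta]$. The same holds for $\phi_-$. By Lemma~\ref{l.tangent}, both functions vanish and are continuous at the points of $\partial M_0$. Hence on each component of $M_0$, each of $\phi_\pm$ is either identically $\pi/2$ or at most $\theta$.

At boundary points with $f\ne0$, the field $-f\nabla f$ points strictly inward. So every regular point of $M$ is joined to $M_0$ by a flow line in $M$, and lies on exactly one of the segments above. A critical point $p$ is an endpoint of the segments that start from the connected set $\exp_p\{|v|=\pi/2\}$. Therefore the unions of the segments over the different components of $M_0$ are disjoint compact sets covering $M$. It follows that $B=M_0$ is connected. By \eqref{eq.warp}, the map $(x,t)\mapsto\gamma_x(t)$ identifies $M$, minus its critical points, with
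\[
\{(x,t):\ -\phi_-(x)\le t\le\phi_+(x),\ |t|<\pi/2\},\qquad g=dt^2+\cos^2t\,g_B .
\]

Whenever $\phi_\pm\le\theta$, Lemmas~\ref{l.graph}(ii) and~\ref{l.eikonal} apply to $w_\pm=\cos\theta/\cos\phi_\pm$. If this happens for both signs, the last assertion of Lemma~\ref{l.eikonal} gives $w_+=w_-$, and we obtain (ii).

Otherwise, after changing the sign of $f$, we have $\phi_+\equiv\pi/2$. Then $\partial B=\emptyset$, and $\{f\ge0\}$ is a geodesic ball about the maximum point. It is a round hemisphere, as in Step 2 of Proposition~\ref{p.nodal}, so $B$ is the unit sphere. Since $\partial M\ne\emptyset$, we have $\phi_-\le\theta$. Lemma~\ref{l.eikonal} gives $\phi_-\equiv\theta$, and we obtain (i). \hfill$\Box$

\section{Equation \eqref{eq.inhom} and the proof of Theorem \ref{thm.inhom}}\label{sec.inh}

\textbf{Proof of Theorem \ref{thm.inhom}(i).}
Write $\tilde f=F(f)$ and $\tilde g=F'(f)\,g=e^{2\omega}g$. Then
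\[
F'=\frac{1-c^2}{(1-cf)^2},\qquad F''=\frac{2cF'}{1-cf},\qquad d\omega=\frac{c\,df}{1-cf}.
\]
We have $|\tilde\nabla\tilde f|_{\tilde g}^2=F'(1-f^2)=1-\tilde f^2$. The conformal change of the Hessian gives
\begin{align*}
\tilde\nabla^2\tilde f&=\nabla^2\tilde f-d\omega\otimes d\tilde f-d\tilde f\otimes d\omega+\langle d\omega,d\tilde f\rangle g\\
&=F'\Big(\nabla^2f+\frac{c(1-f^2)}{1-cf}\,g\Big)=F'\,(\nabla^2f+fg)-\tilde f\tilde g .
\end{align*}
On the boundary,
\[
\frac{\partial\tilde f}{\partial\tilde\nu}+a\sqrt{1-c^2}\,\tilde f=\frac{\sqrt{1-c^2}}{1-cf}\,(f_\nu+af-b).
\]
So the two problems are equivalent. The transformation is inverted by replacing $c$ with $-c$. \hfill$\Box$

Step 2 below extends the argument given for $a=0$ in \cite[\S5]{CLW}, where the idea is credited to Xia \cite{X}.

\textbf{Proof of Theorem \ref{thm.inhom}(ii).}
Changing the sign of $f$, we may assume $b>0$. Since $b\ge|a|$, we have $f_\nu=b-af>0$ at all boundary points with $|f|<1$. So along $\partial M$ the field $-\nabla f$ points strictly inward or vanishes. Its flow $\varphi_s$ is therefore defined on $M$ for all $s\ge0$.

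\emph{Step 1: topology and curvature.} The set $M^*=\{f<1\}$ is the complement of a finite set, so it is connected. Along the flow $f'=-(1-f^2)$, so $f\circ\varphi_s\to-1$ uniformly on compact subsets of $M^*$. The minimum points are isolated, so their basins are open. Hence there is exactly one minimum point $q$. Every compact subset of $M^*$ flows into any given neighbourhood of $q$, so $M^*$ is contractible.

There is no interior point $p$ with $f(p)=1$. Indeed $H_n(M;\mathbb Z_2)=0$, so a small sphere about such a point would be non-zero in $H_{n-1}(M\setminus\{p\};\mathbb Z_2)$, although it lies in $M^*$. Thus $M\setminus M^*\subset\partial M$, and $M$ is contractible. By Lefschetz duality, $\partial M$ is connected.

Let $W$ be the difference between the curvature tensor of $g$ and that of constant curvature $1$. For a metric of the form \eqref{eq.warp}, the quantity $|W|\cos^2t=|W|(1-f^2)$ is constant along flow lines. Since $W$ is bounded and $f\to-1$ along the flow, $W\equiv0$.

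\emph{Step 2: the boundary is umbilic.} Regard $\alpha=h+a\bar g$ as an endomorphism of $T\partial M$. By \eqref{eq.bdry}, $\alpha(\bar\nabla f)=0$. Differentiating this, and using the Codazzi equation and \eqref{eq.bdry}, we get
\[
\bar\nabla_{\bar\nabla f}\,\alpha=-\alpha\circ\bar\nabla^2f=(f-af_\nu)\,\alpha+f_\nu\,\alpha^2 .
\]
Where $\bar\nabla f\neq0$, the derivative of $|\bar\nabla f|$ along $\bar\nabla f$ is $-(f-af_\nu)|\bar\nabla f|$. Hence along a non-constant integral curve of $\bar\nabla f$,
\[
\big(|\bar\nabla f|\operatorname{tr}\alpha\big)'=f_\nu\,|\bar\nabla f|\,|\alpha|^2\ge0 .
\]
As $\partial M$ is compact, $|\bar\nabla f|\to0$ at both ends of the curve. So the monotone quantity vanishes identically. Since $f_\nu>0$ on the curve, $h=-a\bar g$ wherever $\bar\nabla f\ne0$.

Consider now the interior of $\{\bar\nabla f=0\}$ in $\partial M$. There $f$ is a root of $1-f^2-(b-af)^2$. Also $f_\nu\neq0$, because the critical points of $f$ are isolated. So $h=-(f/f_\nu)\bar g$ by \eqref{eq.bdry}. Altogether $h=\lambda\bar g$ on a dense subset of $\partial M$, with $\lambda$ in a finite set. By continuity and connectedness, $h$ is a constant multiple of $\bar g$.

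\emph{Step 3: $M$ is a ball.} By Step 1 there is an isometric immersion $D:M\to\Sp^n$, and after a rotation $f=y_{n+1}\circ D$. It intertwines $\varphi_s$ with the corresponding flow on $\Sp^n$. If $x,y\in M^*$ and $D(x)=D(y)$, then $D(\varphi_sx)=D(\varphi_sy)$ for all $s\geq0$. Since $D$ is injective near $q$, we get $\varphi_sx=\varphi_sy$ for large $s$, and so $x=y$. Thus $D$ is injective on $M^*$.

By Step 2, $D$ maps $\partial M$ onto a round hypersphere as a covering. This covering has one sheet, since $M\setminus M^*$ is finite. Attach to $M$ the ball of $\Sp^n$ that lies on the outer side of this hypersphere. We obtain a closed connected manifold with a local isometry to $\Sp^n$, which must be an isometry. So $M$ is isometric to the complementary ball. \hfill$\Box$

\end{document}
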